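\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\mP}{m_{\rm P}}
\newcommand{\ti}{t_{\rm i}}
\newcommand{\tf}{t_{\rm f}}
\newcommand{\rc}{\rho_{\rm c}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cT}{{\cal T}}

\begin{document}
\title{\bf Minimal metagravity vs.\ cold dark matter:\\
a sharp bound on the scalar graviton frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The scalar graviton of the minimal metagravity is examined as a
substitute for the cold dark matter, its potential being left
arbitrary. For the dark sector of the flat Universe, the linear
transfer function is shown to obey an exact positive sum rule. It
follows that no potential reproduces the LCDM model exactly. Keeping
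the transfer function flat within $\ve$ up to the wavenumber $K$
requires, asymptotically, an oscillation frequency of at least
$K^2(S/8\ve)^{1/2}$, with $S$ an explicit integral over the LCDM
background. This value is attained, and it is one half of the value
needed by a free massive field. A bound of the same form is proved in
the presence of the ordinary matter and for arbitrary initial
perturbations.
\end{abstract}

\section{Introduction}

The LCDM concordance model makes two statements about the cold dark
matter. Its mean density falls as the inverse volume, and its linear
perturbations grow in the same way on all scales. Any gravitational
substitute for the dark matter has to reproduce both. In the minimal
metagravity~\cite{Pir1}, where the general covariance is reduced to the
unimodular one, the candidate is the scalar graviton contained in the
determinant of the metric. Its Friedmann equation was derived in
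ref.~\cite{Pir2}. The choice of the potential was left open there, and
so was the question whether the theory can emulate LCDM.

Later the theory was reduced to General Relativity (GR) with a scalar
field whose potential contains an integration constant~\cite{Pir3}. For
a vanishing bare potential, the background~\cite{BM} and the
perturbations~\cite{BBM} have been worked out, and the scalar graviton
was found to suppress the clustering inside the
horizon.\footnote{LCDM is reproduced exactly if the covariance is
broken instead in the action of a separate matter field~\cite{CM}. That
is a different theory.} On the GR side, a scalar field with a timelike
gradient cannot be an exact dust (see, e.g., ref.~\cite{CM}), but an
oscillating field of mass $m$ imitates the dust on
average~\cite{Turner}. It does so down to a Jeans scale set by the
effective sound speed $k/2ma$~\cite{HBG,HN}. Anharmonic terms modify this
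speed~\cite{JK,CMN,CMNV}, and the attractive ones can partly offset the
loss of power~\cite{ZC}. A kinetic coupling to a second field was
recently found not to remove the effect~\cite{AK}. These results rest on
averaging over the oscillations, or concern particular potentials. To our
knowledge, it has not been determined how well the best possible
potential can do.

We settle this in the linear perturbation theory. The lower bounds
obtained below hold for every smooth potential and involve no averaging.
In Section~2, the theory is recalled and an auxiliary inequality is
given. In Section~3, a sum rule for the transfer function is derived. It
excludes the exact emulation and bounds from below the number of
oscillations of the scalar graviton. In Section~4, the least admissible
frequency is found together with a potential which attains it. The
ordinary matter is included in Section~5, and the outcome is collected in
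Resume.

\section{Minimal metagravity}

\paragraph{Field equations}
The Lagrangian, to be integrated with $\sqrt{-g}\,d^4x$, is
\be
{\cal L}=-\frac12\mP^2R+\frac12f_\si^2\,\partial\si\cdot\partial\si
-V_\si(\si)+{\cal L}_{\rm m},\qquad
\si=\frac12\ln\frac g{\tilde g}.
\ee
Here $\tilde g$ is a nondynamical density, $f_\si>0$, and $V_\si$ is any
smooth function, with the cosmological constant included in it. We take
${\cal L}_{\rm m}$ to be generally covariant and independent of $\si$, so
that $T^{(\rm m)}_{\mu\nu}$ is conserved. The field equations
are~\cite{Pir2}
\be
\mP^2G_{\mu\nu}=T^{(\rm m)}_{\mu\nu}
+f_\si^2\Big(\partial_\mu\si\,\partial_\nu\si
-\frac12\partial\si\cdot\partial\si\,g_{\mu\nu}\Big)+(V_\si+Z)g_{\mu\nu},
\ee
where $Z=f_\si^2\nabla\cdot\nabla\si+dV_\si/d\si$. Their divergence gives
$\partial_\nu Z+Z\partial_\nu\si=0$, so that $Z=\Lambda_0e^{-\si}$ with a
constant $\Lambda_0$~\cite{Pir3}. Every solution therefore solves GR with
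the canonical scalar field
\be\label{U}
\phi=f_\si\si,\qquad U(\phi)=V_\si(\si)+\Lambda_0e^{-\si}.
\ee
Being a constant, $\Lambda_0$ has no perturbation with a wavenumber
$k\ne0$. Conversely, a solution of GR with the field (\ref{U}) solves the
metagravity equations with $\tilde g=ge^{-2\si}$. For the cosmological
solutions one can then reach $\tilde g=-1$, by a change of time in the
background and by a spatial gauge transformation in each mode with
$k\ne0$. So we may work with $\phi$ and an arbitrary smooth $U$.

Consider a spatially flat background with the scale factor $a$ and
$H=\dot a/a>0$ on a finite interval $\ti\le t\le\tf$. There
\be\label{KG}
\ddot\phi+3H\dot\phi+U_\phi=0 .
\ee
Call the zeros of $\dot\phi$ the \emph{turning points}. We exclude
$\phi={\rm const}$, so they are simple zeros and finite in number. Let $N$
be their number inside the interval. Define the \emph{frequency} $\omega$
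as $\pi$ divided by the shortest time between two of them, with $\omega=0$
for $N<2$.

\paragraph{Phase inequality}
Let $z$ and $w$ be real $C^1$ functions on an interval of length $\ell$,
with $zw'-z'w\ge d>0$, and let $z$ have $n$ zeros inside the interval.
Then
\be\label{phase}
\int z^2\int w^2\ge\frac{d^2\ell^4}{4\pi^2(n+1)^2}.
\ee
Indeed, write $\kappa z+iw=\varrho e^{i\theta}$ with a constant $\kappa>0$.
Then $\varrho>0$ and $\theta'\ge\kappa d/\varrho^2$. Since $\cos\theta$
vanishes only at the zeros of $z$, the total increase of $\theta$ is at
most $(n+1)\pi$. By the Schwarz inequality,
\be
\ell^2\le\int\varrho^2\int\varrho^{-2}
\le\Big(\kappa^2\int z^2+\int w^2\Big)\frac{(n+1)\pi}{\kappa d},
\ee
and the choice $\kappa^2=\int w^2/\int z^2$ gives eq.~(\ref{phase}). This
is a finite-interval version of the argument used for the rotation number
by Moser and by Deift and Simon~\cite{DS}.

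\section{Sum rule}

\paragraph{Transfer function}
Until Section~5 we keep the dark sector alone. Let a prime denote the
derivative with respect to the conformal time $\eta$, and let $\cH=a'/a$.
In the longitudinal gauge, the gravitational potential $\Phi$ of a mode
$k$ satisfies~\cite{MFB}
\begin{align}
2\mP^2(\Phi'+\cH\Phi)&=\phi'\delta\phi,\nonumber\\
-2\mP^2k^2\Phi&=\phi'\delta\phi'-\phi''\delta\phi+\cH\phi'\delta\phi
-\phi'^2\Phi .
\end{align}
Introduce
\be
\la=k^2,\qquad z=\frac{a\phi'}{\cH},\qquad v=a\,\delta\phi+z\Phi,\qquad
y=\frac{2\mP^2a^2\Phi}{\cH}.
\ee
Using $2\mP^2(\cH^2-\cH')=\phi'^2$, one brings these equations to the form
\be\label{yv}
y'=zv,\qquad zv'-z'v=-\la y .
\ee
They imply the Mukhanov--Sasaki equation
\be\label{MS}
v''+(\la-Q)v=0,\qquad
Q=\frac{z''}z=\frac{a''}a-a^2U_{\phi\phi}
+\frac1{\mP^2a}\frac d{dt}\frac{a^3\dot\phi^2}H .
\ee
Note that $Q$ is regular at the turning points, where $z=0$.

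The comoving curvature perturbation is ${\cal R}=v/z$, so that
$y'=z^2{\cal R}$. In LCDM the same relation holds with
$z^2=a^2\rc/H^2$, where $\rc$ is the density of the cold dark matter, and
${\cal R}$ is constant for every $k$. We give both theories the same
initial data,
\be\label{data}
{\cal R}(\ti)=1,\qquad y(\ti)=x_0>0,
\ee
with $x_0$ independent of $k$, assuming that $\ti$ is not a turning point.
The growing mode of LCDM is of this form. In LCDM, $y$ then equals
\be\label{x}
x(t)=x_0+\int_{\eta(\ti)}^{\eta(t)}z^2d\eta
=x_0+2\mP^2\Big(\frac aH\Big|_{\ti}^t-\int_{\ti}^ta\,dt\Big)
\ee
for all $k$. In the metagravity, $y$ is given by the same formula, on its
own background, in the limit $k\to0$. Put $L=x(\tf)$ and define the
transfer function
\be
\cT(\la)=y(\tf)/L .
\ee
This is the final gravitational potential in units of its long-wave
limit. In LCDM, $\cT\equiv1$. We measure the departure from LCDM up to the
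wavenumber $K$ by
\be\label{eps}
\ve=\max_{0\le\la\le K^2}\ln\cT-\min_{0\le\la\le K^2}\ln\cT ,
\ee
with $\ve=\infty$ if $\cT$ vanishes in this range. A difference in the
overall normalization thus does not count as an error.

\paragraph{Product formula}
Let $w$ solve $w''=Qw$ with $zw'-z'w=1$ and $w(\ti)=0$. Put $W=w/z$ and
$p=vw'-v'w$. Then $p'=\la vw$, $p(\ti)=1$, and eq.~(\ref{yv}) gives
$v=zp-\la wy$. The function $x$ is strictly increasing. Taking it as the
independent variable, we get
\be\label{string}
y_x=p-\la Wy,\qquad p_x=\la Wy_x .
\ee
Although $W$ has poles at the turning points, it is square integrable,
because $W^2dx=w^2d\eta$. Extend it by $W=0$ to $0\le x\le x_0$. The data
(\ref{data}) then become $y(0)=0$, $p(0)=1$.\footnote{The system
(\ref{string}) is an indefinite string. The reality of the spectrum and
the use of trace formulas are familiar in that theory~\cite{EK}. We derive
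directly what is needed.}

For complex $\la$, eq.~(\ref{string}) implies
$(p\bar y)_x=|y_x|^2+\la W(|y|^2)_x$. If $y(L)=0$, then
\be
\int_0^L|y_x|^2dx+\la\int_0^LW(|y|^2)_x\,dx=0 .
\ee
The first integral is positive and the second is real, so $\la$ is real.
Next, $v$ solves eq.~(\ref{MS}) with initial data affine in $\la$. Hence it
is entire in $\la$ and, by the Gronwall inequality, is bounded by
$C(1+|\la|)\exp(C|\la|^{1/2})$. The same is true of
$\cT=(x_0+\int zv\,d\eta)/L$. By the Hadamard theorem, an entire function
of order less than one which equals unity at the origin is the absolutely
convergent product over its zeros. Thus
\be\label{prod}
\cT(\la)=\prod_j\Big(1-\frac\la{\la_j}\Big),\qquad \la_j\ \mbox{real}.
\ee
With $\mu_n=\sum_j\la_j^{-n}$ one has $\sum_j|\la_j|^{-3}\le\mu_2^{3/2}$, and
so, for $|\la|\sqrt{\mu_2}\le1/2$,
\be\label{log}
\ln\cT=-\mu_1\la-\frac12\mu_2\la^2+O\big(|\la|^3\mu_2^{3/2}\big)
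\ee
with an absolute constant in the remainder.

\paragraph{The first two sums}
Expand $y=x+\la y_1+\la^2y_2+\dots$ and $p=1+\la p_1+\la^2p_2+\dots$ in
eq.~(\ref{string}). Successively,
\begin{align}
p_1&=\int_0^xW(s)\,ds,\qquad y_1=\int_0^x(x-2s)W(s)\,ds,\nonumber\\
p_2&=\frac12p_1^2-\int_0^xsW^2(s)\,ds,\\
y_2(L)&=\iint_{s<r}(L-2r+2s)W(s)W(r)\,ds\,dr-\int_0^Lx(L-x)W^2dx,\nonumber
\end{align}
where $s$ and $r$ range over $[0,L]$. Since $\mu_1=-y_1(L)/L$ and
$\mu_2=\mu_1^2-2y_2(L)/L$, we find
\begin{align}
\mu_1&=\frac1L\int_0^L(2x-L)W\,dx,\label{mu1}\\
\mu_2&=\frac2L\int_0^Lx(L-x)W^2dx
-\frac8{L^2}\iint_{s<r}s(L-r)W(s)W(r)\,ds\,dr.\label{mu2}
\end{align}
The last expression is the expansion of a square, which gives the sum rule
\be\label{sum}
\mu_2=\frac4{L^2}\iint_{s<r}s(L-r)\big[W(s)-W(r)\big]^2ds\,dr .
\ee
The coefficient $\mu_1$ describes the ordinary pressure and can have
either sign. In contrast, $\mu_2>0$ for every potential, since $W'=1/z^2$
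and $W$ is not constant.

\paragraph{Lower bound on $\mu_2$}
Let $D(\alpha,\beta)=\min_c\int_\alpha^\beta(W-c)^2dx$. The integral of
$[W(s)-W(r)]^2$ over $\alpha<s<r<\beta$ equals
$(\beta-\alpha)D(\alpha,\beta)$. Also, $s(L-r)$ is the area of the set of
$(\alpha,\beta)$ with $0<\alpha<s$ and $r<\beta<L$. Therefore
\be\label{sumD}
\mu_2=\frac4{L^2}\iint_{\alpha<\beta}(\beta-\alpha)D(\alpha,\beta)\,
d\alpha\,d\beta .
\ee
Divide the time interval by points $\ti=t_0<t_1<\dots<\tf$ and put
$x_j=x(t_j)$. Let the $j$-th piece have the conformal duration $\ell_j$ and
contain $N_j$ turning points in its interior. Apply eq.~(\ref{phase}) to
$z$ and $w-cz$, with $d=1$:
\be
D_j\equiv D(x_{j-1},x_j)\ge\frac{\ell_j^4}{4\pi^2(N_j+1)^2(x_j-x_{j-1})}.
\ee
Now $D(\alpha,\beta)$ is at least the sum of $D_j$ over the pieces lying in
$[\alpha,\beta]$. The integral of $\beta-\alpha$ over $\alpha<x_{j-1}$,
$\beta>x_j$ is $x_{j-1}(L-x_j)(L+x_j-x_{j-1})/2$, which is at least
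$x_{j-1}(L-x_j)L/2$. Hence eq.~(\ref{sumD}) yields, for any division,
\be\label{low}
\mu_2\ge\frac1{2\pi^2L}\sum_j
\frac{x_{j-1}(L-x_j)\,\ell_j^4}{(N_j+1)^2(x_j-x_{j-1})}.
\ee

\paragraph{Upper bound on $\mu_2$}
Suppose that $\ve<\infty$, and put $\nu=K^2\sqrt{\mu_2}$. The numbers
$1-K^2/\la_j$ are then positive, and none exceeds $1+\nu$. By
eq.~(\ref{prod}),
\be
e^{2\ve}\ge\frac{\cT(K^2/2)^2}{\cT(0)\cT(K^2)}
=\prod_j\Big(1+\frac{K^4/\la_j^2}{4(1-K^2/\la_j)}\Big)
\ge1+\frac{\nu^2}{4(1+\nu)} .
\ee
The right-hand side equals $\cosh^2\ln\sqrt{1+\nu}$. Solving for $\nu$, we
get
\be\label{up}
K^2\sqrt{\mu_2}\le P(\ve)\equiv\big(e^\ve+\sqrt{e^{2\ve}-1}\,\big)^2-1
=\sqrt{8\ve}+O(\ve).
\ee

Altogether we have the first result.

\medskip\noindent
{\it For any $V_\si$, $f_\si$ and $\Lambda_0$, one has $\ve>0$ for all $K>0$,
so that the LCDM perturbations are never reproduced exactly. The accuracy
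is restricted by eqs.~(\ref{low}) and (\ref{up}). In particular, let
$x_0\le L/3$ and let $\ell$ be the conformal time in which $x$ grows from
$L/3$ to $2L/3$. Then}
\be\label{N}
N+1\ge\frac{(K\ell)^2}{\sqrt6\,\pi P(\ve)} .
\ee

\noindent
To obtain eq.~(\ref{N}), keep in eq.~(\ref{low}) only the piece
$[L/3,2L/3]$, which gives $\mu_2\ge\ell^4/6\pi^2(N+1)^2$.

Two natural choices have $N=0$. One is the trial solution of
ref.~\cite{Pir2}, for which $\si=3\ln a+{\rm const}$. The other is any
solution with exactly the LCDM expansion, since then $\dot\phi^2=\rc>0$.
By eq.~(\ref{N}), both depart from LCDM already at $K\ell\sim1$.

\section{Minimal frequency}

Fix an LCDM background on $[\ti,\tf]$, with $\rc>0$ and the vacuum density
$\rho_\Lambda\ge0$, and fix $x_0$. On this background define
\be\label{S}
S=\frac1{2L}\int_{\ti}^{\tf}\frac{x(L-x)H^2}{a^5\rc}\,dt .
\ee
By an \emph{emulating sequence} we mean a sequence of metagravity
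solutions, with arbitrary potentials and with the LCDM value of $a(\ti)$,
together with wavenumbers $K\to\infty$, such that $H(t)$ tends uniformly to
the LCDM one and $\ve\to0$.

\paragraph{The bound}
Along an emulating sequence, $a$ and $x$ converge uniformly to their LCDM
values, by eq.~(\ref{x}). Take a fixed division into at least two pieces.
By the definition of the frequency,
$N_j+1\le\omega(t_j-t_{j-1})/\pi+2$. Since $\mu_2\to0$ by eq.~(\ref{up}),
eq.~(\ref{low}) forces $\omega\to\infty$ and gives
\be
\liminf\,\omega^2\mu_2\ge\frac1{2L}\sum_j
\frac{x_{j-1}(L-x_j)\,\ell_j^4}{(t_j-t_{j-1})^2(x_j-x_{j-1})},
\ee
with the LCDM values on the right. In LCDM, $d\eta=dt/a$ and
$dx=a\rc\,dt/H^2$. So the right-hand side tends to $S$ as the division is
refined. With eq.~(\ref{up}), this proves
\be\label{main}
\liminf\,\frac{\omega\sqrt\ve}{K^2}\ge\sqrt{\frac S8}.
\ee

\paragraph{An extremal potential}
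To show that the constant is the best one, take $\Lambda_0=0$ and
\be\label{pot}
U=\rho_\Lambda+V,\qquad V=\frac{m^2\phi^2}{2+\gamma m^2\phi^2},
\ee
with $m\to\infty$ and $0\le\gamma=o(1/m)$. Start from $\phi(\ti)=0$ and
$\dot\phi^2(\ti)=2\rc(\ti)$. The estimates below are uniform on
$[\ti,\tf]$.

The density $\rho=\dot\phi^2/2+V$ obeys $\dot\rho=-3H\dot\phi^2$, where
$3\mP^2H^2=\rho_\Lambda+\rho$. Hence $\rho$ stays between two positive
constants, $\dot\rho$ and $\dot H$ are bounded, and $\phi=O(1/m)$. Define
$\vartheta$ by $\dot\phi=\sqrt{2\rho}\cos\vartheta$ and
$m\phi\,(1+\gamma m^2\phi^2/2)^{-1/2}=\sqrt{2\rho}\sin\vartheta$. From
eq.~(\ref{KG}),
\be
\dot\vartheta=m\,(1+\gamma m^2\phi^2/2)^{-3/2}+3H\sin\vartheta\cos\vartheta
=m+O(1).
\ee
Thus $\omega/m\to1$ and $\int_{\ti}^t\cos2\vartheta\,dt=O(1/m)$. Since
$d\ln(a^3\rho)/dt=-3H\cos2\vartheta$, an integration by parts gives
$a^3\rho={\rm const}+O(1/m)$. By the Friedmann equation, $a$, $H$, $\rho$
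and $x$ then converge to their LCDM values. Furthermore,
$\dot\phi^2=\rho(1+\cos2\vartheta)$ and
$m^2\phi^2=\rho(1-\cos2\vartheta)+o(1)$. In the limit, both may be replaced
by $\rc$ in integrals with uniformly convergent continuous weights.

For this potential, $W$ can be reduced to regular integrals. One has
$\phi V_\phi=F(V)$ with $F(V)=2V(1-\gamma V)$. Substituting
$V=\rho-\dot\phi^2/2$, we find
\be
\frac d{dt}\frac\phi{\dot\phi}=\frac{F(\rho)}{\dot\phi^2}
+\gamma\Big(2\rho-\frac{\dot\phi^2}2\Big)+3H\frac\phi{\dot\phi}.
\ee
Put
\be
h=\frac{H^2}{a^3F(\rho)},\qquad
h_1=h\Big(\frac{3H}{F(\rho)}\frac{dF(\rho)}{d\rho}-\frac1{\mP^2H}\Big),
\ee
so that $\dot h+3Hh=h_1\dot\phi^2$. The equation
$\dot W=H^2/(a^3\dot\phi^2)$ then integrates to
\be\label{W}
W=\frac{h\phi}{\dot\phi}-\gamma B-\int_{\ti}^th_1\phi\dot\phi\,dt,\qquad
B=\int_{\ti}^th\Big(2\rho-\frac{\dot\phi^2}2\Big)dt .
\ee
No extra constant appears at the turning points. Indeed, the right-hand
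side multiplied by $z$ is smooth, vanishes at $\ti$ and has the unit
Wronskian with $z$, so it is $w$.

Any integral of $\phi\dot\phi\,dt=d(\phi^2)/2$ against a bounded weight
with a bounded derivative is $O(m^{-2})$, by parts. This applies to the
last term of $W$. It also applies to the contributions of the first term
to $\int W dx$ and $\int xW dx$ over any subinterval, because
$(h\phi/\dot\phi)\,dx=(ah/H^2)\phi\dot\phi\,dt$. Next,
$h\to H^2/(2a^3\rc)$ and $B\to\frac34\int_{\ti}^tH^2a^{-3}dt$. So
eq.~(\ref{mu1}), after an integration by parts in the $B$-term, gives
\be\label{b}
\mu_1=-\gamma\,[\,b+o(1)\,]+O(m^{-2}),\qquad
b=\frac3{4L}\int_{\ti}^{\tf}\frac{x(L-x)H^2}{a^3}\,dt>0,
\ee
with $b$ evaluated in LCDM. In eq.~(\ref{mu2}) one has
$\int_0^rsW ds=o(1/m)$ and $\int|W|dx=O(1/m)$, so the double integral is
$o(m^{-2})$. In the single integral, only the first term of eq.~(\ref{W})
contributes at the order $m^{-2}$. Hence
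\be\label{limS}
m^2\mu_2=\frac2L\int_{\ti}^{\tf}x(L-x)\frac{ah^2}{H^2}\,m^2\phi^2\,dt+o(1)
\to S .
\ee

Now let $K\to\infty$ with $K^2/m\to0$, and insert eqs.~(\ref{b}) and
(\ref{limS}) into eq.~(\ref{log}). On $0\le\la\le K^2$ we get
\be
\ln\cT=\begin{cases}
-\dfrac{S\la^2}{2m^2}+o\Big(\dfrac{K^4}{m^2}\Big)&\mbox{for }\gamma=0,\\[3mm]
\dfrac{S\la(K^2-\la)}{2m^2}+o\Big(\dfrac{K^4}{m^2}\Big)&
\mbox{for }\gamma=\dfrac{SK^2}{2bm^2}.
\end{cases}
\ee
The second choice satisfies $\gamma=o(1/m)$, as required. Both sequences
are emulating, with $\ve$ asymptotic to $SK^4/2m^2$ and to $SK^4/8m^2$,
respectively. This is the second result.

\medskip\noindent
{\it Every emulating sequence obeys the bound (\ref{main}). The potential
(\ref{pot}) with $\gamma=SK^2/2bm^2$ attains it. For the free massive scalar
graviton, $\omega\sqrt\ve/K^2\to\sqrt{S/2}$. Thus the largest reduction of
the required frequency which a self-interaction can achieve is exactly a
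factor of two.}

\medskip
For example, take $\rho_\Lambda=0$, the growing mode and $a(\tf)=1$. Then
$x=9\mP^2at/5$ and
\be
S=\frac1{5H_{\rm f}^2}\Big(\frac1{a_{\rm i}}-\frac53
+\frac23a_{\rm i}^{3/2}\Big),
\ee
where the subscripts refer to $\ti$ and $\tf$. For $a_{\rm i}\ll1$, the least
frequency is thus about $(K/a_{\rm i})^2/(H_{\rm i}\sqrt{40\ve})$.

\section{Ordinary matter}

We now admit any ordinary matter, such as baryons and radiation, and drop
the initial conditions (\ref{data}). The sum rule is then no longer
available. Instead, we compare the two theories throughout the time
interval, at just two wavenumbers $k_1=k$ and $k_2=2k$.

\paragraph{Emulation conditions}
Use a synchronous gauge with the spatial metric
$a^2(\delta_{mn}+h_{mn})$, and put $u=-\dot h_{nn}/2$. This is the growth
rate of the density contrast of a test dust at rest in these coordinates.
Whatever the matter content,
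\be\label{sync}
\delta\ddot\phi+3H\delta\dot\phi+\Big(\frac{k^2}{a^2}+U_{\phi\phi}\Big)
\delta\phi=\dot\phi\,u .
\ee
Choose the units so that $0\le t\le1$ and $a(0)=1$. Let $n_{\rm c}=a^3\rc$ be
the constant comoving density of the cold dark matter to be emulated. For
the modes $j=1,2$ define
\be
\zeta=\frac{a^{3/2}\dot\phi}{\sqrt{n_{\rm c}}},\qquad
\psi_j=\frac{a^{3/2}\delta\phi_j}{\sqrt{n_{\rm c}}},\qquad
C_j=\zeta\dot\psi_j-\dot\zeta\psi_j .
\ee
Here $\zeta^2=a^3(\rho_\si+p_\si)/n_{\rm c}$, and
$C_j=a^3(\delta\rho_\si+3H\dot\phi\,\delta\phi_j)/n_{\rm c}$ is the rest-frame
density contrast of the scalar graviton. In LCDM, in the gauge comoving
with the dark matter, the counterparts of $\zeta^2$, $C_j$ and $u_j$ are
$1$, $\Delta_j$ and $\dot\Delta_j$, where $\Delta_j$ is the density contrast
of the dark matter. We say that LCDM is emulated with the accuracy $\ve$
if, for all $t$,
\be\label{emul}
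\Big|\int_0^t(\zeta^2-1)\,dt\Big|\le\ve,\qquad |C_j-\Delta_j|\le\ve,\qquad
|u_j-\dot\Delta_j|\le\ve .
\ee
The modes are normalized to be of order one. More precisely, assume that
for some $A\ge1$
\be\label{A}
\Delta_j\ge\frac1A,\qquad
\Delta_j,\ |\dot\Delta_j|,\ |\ddot\Delta_j|\le A,\qquad
0<H\le A,\qquad -A\le\dot H\le0 .
\ee
The sign of $\dot H$ follows from the null energy condition. Below,
$k\ge1$ and $\ve\le\min(1/16,1/2A)$. The positive constants $c$, and those
implied by $O$, depend on $A$ only. In particular, $C_j\ge1/2A$.

\paragraph{An identity for two modes}
Eq.~(\ref{sync}) and the derivative of eq.~(\ref{KG}) read
\be
\ddot\psi_j+(M+\Omega_j)\psi_j=\zeta u_j,\qquad \ddot\zeta+M\zeta=0,
\ee
where $\Omega_j=k_j^2/a^2-3\dot H$ and
$M=U_{\phi\phi}+3\dot H/2-9H^2/4$. The potential enters only through $M$.
Put $J=\dot\psi_1\psi_2-\psi_1\dot\psi_2$ and $q=C_1/C_2$. Then $M$ drops out
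of the relations
\begin{align}
\dot C_j&=\zeta^2u_j-\Omega_j\zeta\psi_j,\qquad
\zeta J=C_2(q\psi_2-\psi_1),\label{CJ}\\
\dot J&=(\Omega_2-\Omega_1)\psi_1\psi_2+\zeta(u_1\psi_2-u_2\psi_1).\nonumber
\end{align}
They give $\dot qJ=(q\psi_2-\psi_1)[\zeta(u_1-qu_2)-\Omega_1\psi_1
+q\Omega_2\psi_2]$, and hence an identity of the Picone type~\cite{Picone}:
\begin{align}
\frac d{dt}(qJ)={}&(\Omega_2-\Omega_1)q^2\psi_2^2
+\Omega_1(q\psi_2-\psi_1)^2\nonumber\\
&+\zeta\big[(2qu_1-q^2u_2)\psi_2-u_1\psi_1\big].\label{Pic}
\end{align}
The first line is at least $ck^2(\psi_1^2+\psi_2^2)$, since
$\Omega_2-\Omega_1=3k^2/a^2$, $\Omega_1\ge k^2/a^2$, and $q$ is bounded above
and below.

\paragraph{Estimates}
Put $\xi(t)=\int_0^t\zeta^2dt\big/\int_0^1\zeta^2dt$ and
$\chi=\sin^2\pi\xi$. Then $\dot\chi=\chi_1\zeta^2$ with
$\chi_1=\pi\sin(2\pi\xi)/\int_0^1\zeta^2dt$. Both $\chi$ and $\chi_1$ vanish at
the ends and are $O(\sqrt\chi)$. As $\xi$ is monotonic, their total
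variations are $O(1)$. Let
\be
X=\int_0^1\chi\,(\psi_1^2+\psi_2^2)\,dt,\qquad\mbox{so that}\quad
\int_0^1\sqrt\chi\,|\zeta\psi_j|\,dt=O(\sqrt X).
\ee
Multiply eq.~(\ref{Pic}) by $\chi$, integrate by parts and use the expression
for $\zeta J$. This gives
\be\label{X}
ck^2X\le\sum_j\int_0^1f_j\,\zeta\psi_j\,dt,
\ee
where $f_1=\chi_1C_1+\chi u_1$ and
$f_2=-\chi_1qC_1-\chi(2qu_1-q^2u_2)$. Let $\bar f_j$ be obtained from $f_j$ by
the replacements $C_j\to\Delta_j$, $u_j\to\dot\Delta_j$ and
$q\to\Delta_1/\Delta_2$. By eq.~(\ref{emul}), this changes the right-hand
side of eq.~(\ref{X}) by $O(\ve\sqrt X)$. The functions $\bar f_j$ are
$O(\sqrt\chi)$ and have the total variation $O(1)$.

Next, by eq.~(\ref{CJ}), the quantity $E_j(t)=\int_0^t\Omega_j\zeta\psi_j\,dt$
equals
\be
\int_0^t\zeta^2(u_j-\dot\Delta_j)\,dt+\int_0^t(\zeta^2-1)\dot\Delta_j\,dt
-(C_j-\Delta_j)\Big|_0^t .
\ee
Each term is $O(\ve)$, the second one after an integration by parts. Since
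$\zeta\psi_j=a^2k_j^{-2}(\dot E_j+3\dot H\zeta\psi_j)$, one more integration by
parts yields
\be
\int_0^1\bar f_j\,\zeta\psi_j\,dt=O\Big(\frac{\ve+\sqrt X}{k^2}\Big).
\ee
Eq.~(\ref{X}) thus becomes $k^2X=O\big(\ve k^{-2}+(\ve+k^{-2})\sqrt X\big)$,
whence
\be\label{Xup}
X=O\Big(\frac{\ve+k^{-4}}{k^4}\Big).
\ee

On the other hand, the first condition in eq.~(\ref{emul}) ensures that
$\chi\ge c$ for $1/4\le t\le3/4$. On this interval, apply
eq.~(\ref{phase}) to $\zeta$ and $\psi_2$, whose Wronskian is
$C_2\ge1/2A$. As $\int\zeta^2dt\le2$, one gets $X\ge c/(N+1)^2$. Together
with eq.~(\ref{Xup}), this proves the third result.

\medskip\noindent
{\it Let the conditions (\ref{emul}) and (\ref{A}) hold, with $k\ge1$ and
$\ve\le\min(1/16,1/2A)$. Then, for any potential, any ordinary matter and any
initial perturbations,}
\be\label{Nm}
N+1\ge\frac{c(A)\,k^2}{\sqrt{\ve+k^{-4}}}.
\ee

\noindent
For $\ve\ge k^{-4}$, this is the same law $N+1\ge ck^2/\sqrt\ve$ as for the
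dark sector alone.

\section{Resume}

For the dark sector in the linear regime, the question raised in
ref.~\cite{Pir2} has the following answer. The scalar graviton cannot
reproduce the cold dark matter exactly, whatever its potential and the
integration constant. It can do so to any prescribed accuracy on any
finite range of wavenumbers, but only by oscillating, and the least
frequency needed is asymptotically $K^2(S/8\ve)^{1/2}$. The $k^4$-term known
for the free massive field is therefore present for all potentials. By the
sum rule (\ref{sum}) it always has the same sign, and at a given frequency
the quadratic potential asymptotically minimizes it. A self-interaction
can only play the $k^2$-term against it, which gains the factor of two and
no more. In view of eq.~(\ref{U}), all this applies equally to the dark
matter made of one minimally coupled canonical scalar field in GR.

The sharp constant has been established for the dark sector alone, with
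the initial data (\ref{data}). With the ordinary matter and arbitrary
data, eq.~(\ref{Nm}) gives the same scaling, but we have not determined the
best constant. The nonlinear clustering and a direct coupling of $\si$ to
the matter lie outside the present analysis.

\end{document}
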